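\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\tc}{\tau^{\circ}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Var}{Var}
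\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The least singular value of a sum of random matrices]{The least singular value of a sum of random matrices: universality with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

The least singular value $\lambda_1$ of a square matrix is its distance to the set of singular matrices. For an $N\times N$ matrix of independent complex Gaussians of variance $1/N$, Edelman \cite{Ed} found the exact law $\P(N\lambda_1\le r)=1-e^{-r^2}$. For general independent entries, sharp lower tail bounds were proved in \cite{RV08}, and Tao and Vu \cite{TV} showed that the limiting law is the Gaussian one. Later works treat sparse matrices \cite{CLsparse}, give explicit rates \cite{Wang}, and compute corrections of order $1/N$ in exactly solvable ensembles \cite{EGP,HHN}.

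Less is known about the sum
\begin{equation}\label{e:model}
M=R^*XT+U^*YV,
\end{equation}
where $X,Y$ are deterministic and $R,T,U,V$ are independent Haar unitary matrices. When $Y$ is a multiple of the identity, this is the matrix behind the single ring theorem \cite{GKZ}, and its least singular value was bounded from below in \cite{RV14}. Bao, Erd\H os, and Schnelli \cite{BES} proved a local law for general $X$ and $Y$.

The closest earlier result, and to our knowledge the strongest, is due to Che and Lopatto \cite{CL}. Adapting the Dyson Brownian motion argument of \cite{ChLa}, they proved that $\P(N\lambda_1(M)\le r)=1-e^{-r^2}+O(N^{-c})$ for a small $c>0$, after normalization. Their flow requires $Y$ to be regular on almost microscopic scales. Its singular values must lie close to the quantiles of a continuous density, that density must satisfy a local lower bound, and the Stieltjes transform of $Y$ must be bounded. They also assume that the spectral measure of $X$ converges at a polynomial rate.

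In this work we remove all of these regularity hypotheses and determine the rate of convergence. It is $N^{-2}$, it holds in total variation, and it cannot be improved by any choice of normalization. We also obtain an asymptotic expansion to all orders in $N^{-2}$. We assume only that $X$ and $Y$ are bounded and nondegenerate, and that the free convolution has a positive, finite density at zero. We do not treat the orthogonal model considered in the appendix of \cite{CL}.

We use no dynamics. In the Gaussian case, Edelman's law follows by translating all eigenvalues of $M^*M$ by the same amount. We imitate this translation with a vector field on the unitary group and integrate by parts, in the manner of Stein's method. Each error term is then removed by a further vector field, chosen so that it does not move $\lambda_1$.

Several ingredients come from earlier work. Iterating the Schwinger--Dyson equations of Haar measure is the standard route to large $N$ expansions on the global scale \cite{CGM,GN}. The smallness of centered observables in the eigenbasis, and its proof through traces with two resolvents, follow \cite{CES}. The recursive moment estimates are of the kind introduced in \cite{LS}. Bourgade and Huang \cite{BH} showed that microscopic loop equations characterize bulk and soft edge statistics, and Guionnet, Huang, and Wang \cite{GHW} verified such equations for polynomials of Wigner matrices using a weak eigenvector estimate similar to our Lemma \ref{l:eth}. The only substantial random matrix result that we import is the local law of \cite{BES}.

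\section{Overview and main result}

\subsection{Overview}
Section \ref{s:fields} introduces a class of observables that is closed under integration by parts. Its main statement, Proposition \ref{p:remove}, expresses an observable as a divergence plus terms of higher order. Sections \ref{s:local} and \ref{s:eigen} show that these terms are small. In Section \ref{s:analysis} we iterate, obtain a differential equation for $\P(\lambda_1^2>s)$ when $s$ is of order about $N^{-2}$, and continue its solution down to $s=0$. Appendix \ref{a:prelim} collects deterministic facts, and Appendix \ref{a:optimal} proves that the rate is optimal.

Our observables contain $M^{-1}$ but never $(M^*)^{-1}$. Singular traces such as $\Tr(M^*M)^{-1}$ therefore do not arise, and the only small parameters that survive the iteration are $N^{-2}$ and $s$. This explains the rate.

\subsection{Model}
Let $M$ be given by \eqref{e:model}, with $X=\diag(x_1,\dots,x_N)$ and $Y=\diag(y_1,\dots,y_N)$. Let $\mu_X,\mu_Y$ be the empirical measures of the $x_j$ and $y_j$, and let $\mu_X^\sym,\mu_Y^\sym$ be their symmetrizations about zero. Write $m_\boxplus(z)$ for the Stieltjes transform of the free convolution $\mu_X^\sym\boxplus\mu_Y^\sym$. Fix $\kappa>0$. We call the pair $(X,Y)$, or $(\mu_X,\mu_Y)$, \emph{admissible} if the following hold.
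\begin{enumerate}
\item Both measures are supported in $[0,\kappa^{-1}]$.
\item Each has second moment at least $\kappa$, and the sum of their variances is at least $\kappa$.
\item The density at zero, $\rho=\lim_{\eta\downarrow0}\pi^{-1}\Im m_\boxplus(i\eta)$, lies in $[\kappa,\kappa^{-1}]$.
\end{enumerate}
Assumption (3) makes $1/N$ the scale of $\lambda_1$. Neither half of (2) can be dropped. If $Y=0$, then $\lambda_1$ is deterministic. If $X=Y=I$, then $\lambda_1$ is the distance from $-1$ to the spectrum of a Haar unitary, and the limiting distribution function of $N\lambda_1$ vanishes linearly at zero.

Both measures may have atoms, including at zero. For instance, $Y=|z|I$ gives the singular values of $R^*XT-z$, and (3) holds when $z$ is in the interior of the single ring \cite[Theorem 2.2]{BES}.

By Lemma \ref{l:sub}, for an admissible pair there are unique $w,w'>0$ such that
\begin{equation}\label{e:sub}
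\int\frac{w\,\mu_X(dx)}{x^2+w^2}=\int\frac{w'\,\mu_Y(dy)}{y^2+w'^2}=\frac1{w+w'}.
\end{equation}
The common value is $m:=\pi\rho$.

\subsection{Main result}
The proof of the next theorem is completed in Section \ref{s:conclusion}.

\begin{thm}\label{t:main}
There is a constant $C=C(\kappa)$ such that for every $N$, every admissible pair, and every Borel set $S\subset[0,\infty)$,
\begin{equation}\label{e:tv}
\Big|\P\big(\pi\rho N\lambda_1(M)\in S\big)-\int_S2re^{-r^2}\,dr\Big|\le\frac{C}{N^2}.
\end{equation}
Moreover, for each $n\ge1$ there are real polynomials $p_1,\dots,p_n$, depending only on $\mu_X,\mu_Y$, and $n$, such that uniformly in $r\ge0$,
\begin{equation}\label{e:expansion}
\P\big(\pi\rho N\lambda_1(M)>r\big)=e^{-r^2}\Big(1+\sum_{j=1}^n\frac{p_j(r^2)}{N^{2j}}\Big)+O(N^{-2n-2}).
\end{equation}
We have $\deg p_j\le2j$. The coefficients and the implied constant are bounded in terms of $\kappa$ and $n$.
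\end{thm}

\begin{prop}\label{p:optimal}
There are $\kappa,c>0$ such that for every large $N$, some admissible pair satisfies
\begin{equation}\label{e:optimal}
\inf_{a>0}\ \sup_{r\ge0}\big|\P(a\lambda_1(M)>r)-e^{-r^2}\big|\ge cN^{-2}.
\end{equation}
\end{prop}

If we normalize by a limiting density, the only additional error comes from the convergence of the data.

\begin{cor}\label{c:limit}
Suppose that $X,Y\ge0$ are uniformly bounded, and that $\mu_X\to\mu_1$ and $\mu_Y\to\mu_2$ weakly. Assume that neither limit is $\delta_0$, that they are not both point masses, and that their density at zero $\rho_\infty$, defined as in (3), is positive and finite. Let $w,w'$ solve \eqref{e:sub} for $\mu_1,\mu_2$, and set
\[
\Delta_N=\Big|\int\frac{(\mu_X-\mu_1)(dx)}{x^2+w^2}\Big|+\Big|\int\frac{(\mu_Y-\mu_2)(dy)}{y^2+w'^2}\Big|.
\]
Then $\P(\pi\rho_\infty N\lambda_1(M)\le r)=1-e^{-r^2}+O(\Delta_N+N^{-2})$, uniformly in $r\ge0$.
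\end{cor}

The hypotheses of \cite{CL} give $\pi\rho_\infty=1$ and $\Delta_N=O(N^{-c})$, so the corollary contains the main theorem of that paper.

\section{Definition of the vector fields}\label{s:fields}

We fix an admissible pair and assume that $N$ is large. Constants $c,C$ depend only on $\kappa$ and on parameters declared fixed. We abbreviate $\lambda=\lambda_1(M)$, which is almost surely positive by Lemma \ref{l:inv}.

\subsection{Observables}
Define
\[
A=\begin{pmatrix}0&R^*XT\\T^*XR&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&U^*YV\\V^*YU&0\end{pmatrix},\qquad H=A+B,
\]
and let $\Pi_1,\Pi_2$ project onto the two blocks. Block diagonal matrices are called \emph{even}, and block off-diagonal matrices \emph{odd}. An even or odd function of $A$, $B$, or $H$ is a matrix of the same parity.

By \eqref{e:sub},
\[
\nu(dx)=\frac wm\,\frac{\mu_X^\sym(dx)}{x^2+w^2}
\]
is a symmetric probability measure with second moment $\sigma^2:=ww'$. For a bounded function $F$, put
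\begin{equation}\label{e:t}
t(F)=\frac mw\,\nu(xF),\qquad \langle F\rangle=\int F\,d\mu_X^\sym=\frac mw\,\nu\big((x^2+w^2)F\big).
\end{equation}
For functions of $B$, these symbols are defined using $w'$ and the analogous measure $\nu'$. In particular, $t(A)+t(B)=mw'+mw=1$.

A \emph{letter} is a matrix $F(A)$, where $F$ is real, bounded, even or odd, and $\nu(F)=0$, or a matrix $F(B)$ with the same properties for $\nu'$. We usually omit the argument. Examples are $A$, $B$, $A^2-\sigma^2$, and $B^2-\sigma^2$.

Fix a scale $\eta\in(0,1)$, and set
\[
G=(H/\eta-i)^{-1},\qquad G_0=\eta\,\Pi_2H^{-1}\Pi_1,\qquad \tau(\cdot)=\frac1{N\eta}\Tr(\cdot),\qquad\theta=\frac1{(N\eta)^2}.
\]
The \emph{propagators} are the matrices $\Pi_\alpha G^k\Pi_\beta$ with $k\ge1$, which we call regular, and $G_0$, which we call singular. Let $\cP$ be their linear span. By partial fractions, $\cP$ consists of the sums of matrices $\Pi_\alpha f(H/\eta)\Pi_\beta$ of the following kind. The function $f$ is rational and vanishes at infinity. It is even if $\alpha=\beta$ and odd otherwise. Its only poles are $\pm i$, except that a simple pole at $0$ is allowed when $(\alpha,\beta)=(2,1)$.

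The \emph{residue} of such a matrix is $\lim_{x\to\infty}xf(x)$, and we extend it linearly to a map $\res$ on $\cP$. Thus $\res(\Pi_1G\Pi_2)=\res(\Pi_2G\Pi_1)=\res(G_0)=1$, and all other propagators have residue zero. The following facts are immediate from this description.
\begin{itemize}
\item[(P1)] $\cP$ is closed under multiplication, with numerical structure constants. Products have residue zero, and products of regular propagators do not involve $G_0$.
\item[(P2)] For a propagator $\phi$, each of $\phi H$ and $H\phi$ has the form $\eta(\res(\phi)\Pi_\alpha+\tilde\phi)$, with $\tilde\phi\in\cP$ regular.
\item[(P3)] The derivative of $\phi$ with respect to $H$ in an odd direction $Z$ is $-\eta^{-1}\sum\phi'Z\phi''$. For $\phi=\Pi_\alpha G^k\Pi_\beta$, the sum is over $(\phi',\phi'')=(\Pi_\alpha G^j,G^{k+1-j}\Pi_\beta)$ with $1\le j\le k$. For $\phi=G_0$, it has the single term $(G_0,G_0)$.
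\end{itemize}

A \emph{word} is a product $W=\phi_1F_1\phi_2\cdots F_{n-1}\phi_n$ of propagators and letters. Letters from $A$ and from $B$ may both occur. A word occupies a single block, so it is even or odd. We write $|W|=n-1$, and put $\res(W)=0$ when $|W|\ge1$. Applying (P3) to each propagator in turn gives a sum $-\eta^{-1}\sum W'ZW''$ over the \emph{splittings} $(W',W'')$ of $W$. They satisfy $|W'|+|W''|=|W|$.

For a function $F$ of $A$ or of $B$, define
\[
\tc(W;F)=\tau(WF)-\res(W)\,t(F).
\]
When $F$ is a letter, this is called a \emph{chain} with $|W|+1$ letters. It vanishes unless $W$ and $F$ have the same parity. We also set
\[
\delta_k=\tau(\Pi_1G^k)-im\one_{k=1}=\tau(\Pi_2G^k)-im\one_{k=1}.
\]

By a \emph{polynomial} we mean a polynomial in the chains, the $\delta_k$, and the scalars $\eta,\theta,\zeta$, where $\zeta$ is a parameter to be specified in Section \ref{s:analysis}. Its coefficients and letters may depend on $\mu_X,\mu_Y$, but not otherwise on $N$ or $\eta$. In every construction below they are bounded by $C$, as is the number of terms. We assign the degrees
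\[
\deg\delta_k=1,\qquad\deg\zeta=2,\qquad\deg\theta=3,\qquad\deg\eta=20,
\]
and give a chain with $n$ letters the degree $2n$. The inequality $\deg\Psi\ge d$ means that $\Psi$ can be written using only monomials of degree at least $d$. The symbol $\cO_W$ denotes any expression $\eta\Psi$ with $\deg\Psi\ge2|W|-6$. In particular, $\deg\cO_W\ge2|W|+14$.

We will repeatedly convert traces to polynomials. Consider $\tau$ of a product of functions of $A$, functions of $B$, and at least one propagator, in which no function of $A$ is cyclically adjacent to a function of $B$. Multiply adjacent functions, write each function as a constant plus a letter, and multiply adjacent propagators. If no letter is left, the result is a combination of the $\delta_k$ and a constant. If exactly one is left, add and subtract the residue term. This last step loses that letter, but it does not occur when the remaining propagator is a product.

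\begin{lem}\label{l:exchange}
For every word $W$,
\[
\tc(W;A)+\tc(W;B)=\cO_W,\qquad \tc(W;A^2-\sigma^2)-\tc(W;B^2-\sigma^2)=\cO_W.
\]
\end{lem}
\begin{proof}
We use $A+B=H$ and the identities
\begin{equation}\label{e:four}
A^2-B^2=HA+AH-H^2=HA-BH=AH-HB=H^2-HB-BH.
\end{equation}
First let $W=\phi$. By (P2), $\tau(\phi H)=\res(\phi)+\eta\tau(\tilde\phi)$, and the first claim follows from $t(A)+t(B)=1$. For the second, apply (P2) to $\tau(\phi(HA+AH-H^2))$. The terms without a factor $\eta$ vanish, because $\Tr\Pi_\alpha A=\Tr\Pi_\alpha H=0$ and $t$ vanishes on even functions.

Now let $n\ge2$. The first claim follows from $\phi_nH\phi_1\in\eta\cP$. For the second, use the four expressions in \eqref{e:four}, in order, according as $(F_{n-1},F_1)$ come from $(A,A)$, $(A,B)$, $(B,A)$, or $(B,B)$. By (P2), each $H$ yields a factor $\eta$, and may turn the neighboring propagator into a projection. Our choice ensures that functions which then become adjacent come from the same matrix. At most three letters of $W$ are lost in the conversion to a polynomial. If no propagator remains, then $n=2$, there is a factor $\eta^2$, and the term is a multiple of $\eta^2\tau(\Pi_\alpha F_1)=\eta\langle F_1\rangle$.
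\end{proof}

\subsection{Integration by parts}
For an even matrix $E$, let $\partial_E$ be the derivation that sends $A$ to $[E,A]$ and annihilates $B$. Define $\partial'_E$ with the roles of $A$ and $B$ exchanged. For anti-Hermitian $E$ these generate measure preserving rotations, and they are complex linear in $E$. Hence $\E\,\partial_E\Phi=\E\,\partial_E'\Phi=0$ for all Lipschitz functions $\Phi$.

A \emph{field} is a pair $K=(K_A,K_B)$ of even matrix-valued functions of $(A,B)$. With $E_{ab}$ running over the matrix units of the two diagonal blocks, define
\begin{gather*}
\dot H_K=[K_A,A]+[K_B,B],\qquad\nabla_K=\frac{\partial_{K_A}+\partial'_{K_B}}{N^2\eta},\\
\Div K=\frac1{N^2\eta}\sum_{a,b}\big(\partial_{E_{ab}}(K_A)_{ab}+\partial'_{E_{ab}}(K_B)_{ab}\big),\qquad\cD_K\Psi=\Psi\Div K+\nabla_K\Psi.
\end{gather*}
Then
\begin{equation}\label{e:ibp0}
\E\,\cD_K\Psi=0
\end{equation}
whenever $\Psi K$ is Lipschitz.

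Let $u,v$ be unit vectors with $Mv=\lambda u$ and $M^*u=\lambda v$, and set $\mathbf e=(u,v)\in\C^{2N}$. For odd $Z$, define
\[
b(Z)=\frac\lambda\eta\,\mathbf e^*Z\mathbf e,\qquad\text{so that}\qquad b(G_0)=1.
\]
The function $\lambda^2$ is Lipschitz. At its points of differentiability, first order perturbation theory gives $\nabla_K\lambda^2=N^{-2}b(\dot H_K)$, for any choice of $u,v$. Applying \eqref{e:ibp0} to $f(\lambda^2)\Psi$, we obtain
\begin{equation}\label{e:ibp}
\E\big[f'(\lambda^2)\,b(\dot H_K)\,\Psi\big]=-N^2\,\E\big[f(\lambda^2)\,\cD_K\Psi\big].
\end{equation}
This holds if $f\in C^1$ vanishes near $0$, and $K,\Psi$ are smooth on $\{\lambda>0\}$.

For a finite sum $k(x,y)=\sum P(x)Q(y)$ of products of even or odd functions, write $k\circ W=\sum P(A)WQ(A)$. If the total parity of $k$ equals that of $W$, then $k\circ W$ is even, and we identify it with the field $(k\circ W,0)$. For this field,
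\[
\dot H=h\circ W,\qquad h(x,y)=(y-x)k(x,y).
\]
Fields that rotate $B$ are defined in the same way. For $h=\sum F(x)F'(y)$, put
\[
\cQ(h,W)=-\sum_{(F,F')}\ \sum_{(W',W'')}\tc(W';F)\,\tc(W'';F').
\]

\begin{lem}\label{l:div}
For a field $k\circ W$ we have
\begin{equation}\label{e:div}
\Div(k\circ W)=\cQ(h,W)+\tc(W;\cL)-m^2\res(W)\iint h\,d\nu\,d\nu+\cO_W,
\end{equation}
where $\cL$ is the letter
\begin{equation}\label{e:L}
\cL(y)=\frac mw\int(xy+w^2)\big(k(y,x)-k(x,y)\big)\,\nu(dx).
\end{equation}
\end{lem}
\begin{proof}
Consider one term $PWQ=\Pi_\alpha PWQ\Pi_\alpha$. A term $\Pi_\alpha S_1ES_2\Pi_\alpha$ of its derivative $\partial_E$ contributes $(N^2\eta)^{-1}\Tr(\Pi_\alpha S_1)\Tr(S_2\Pi_\alpha)$ to the divergence. There are three kinds of terms.

Differentiating a letter $F_j$ of $W=W_1F_jW_2$ gives zero if $F_j$ comes from $B$. Otherwise it gives
\[
\eta\,\tau(PW_1)\tau(F_jW_2Q)-\eta\,\tau(PW_1F_j)\tau(W_2Q).
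\]
At most three letters are lost, so this is $\cO_W$.

Differentiating $P$ and $Q$ gives $\langle Q\rangle\tau(WP)-\langle P\rangle\tau(WQ)$.

Differentiating the propagators, with $\partial_EH=[E,A]$, gives $-\sum\sum\tau(W'F)\tau(W''F')$, where $h=\sum F(x)F'(y)$. We replace each $\tau$ here by $\tc$ plus its residue term. The residue of $W'$ is nonzero only when the first propagator is split with $j=1$, or is $G_0$. In that case $W''$ equals $W$, except possibly for the leftmost projection. If $t(F)\ne0$, then $F$ is odd and $WF'$ is even, so this projection can be restored under the trace. The same reasoning applies to the residue of $W''$. The contribution of the propagators is therefore
\[
\cQ(h,W)-\sum\big(t(F)\tc(W;F')+t(F')\tc(W;F)+\res(W)t(F)t(F')\big).
\]

Collecting terms gives a formula of the form \eqref{e:div} with
\[
\cL=\sum\big(\langle Q\rangle P-\langle P\rangle Q\big)-\sum\big(t(F)F'+t(F')F\big).
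\]
By \eqref{e:t} this equals \eqref{e:L}, and $\nu(\cL)=0$ by antisymmetry. The coefficient of $\res(W)$ is
\[
\frac{m^2}{w^2}\iint k(x,y)\big(x(y^2+w^2)-(x^2+w^2)y-xy(y-x)\big)\,d\nu\,d\nu=-m^2\iint h\,d\nu\,d\nu.\qedhere
\]
\end{proof}

For a polynomial $\Psi$ and an odd matrix $Z$, let $\Psi[Z]$ be the sum of the expressions obtained by replacing one propagator $\phi$ in $\Psi$ with $-\sum\phi'Z\phi''$.

\begin{lem}\label{l:deg}
Let $K$ be a sum of fields $k\circ W$ with the same word $W$, and let $\deg\Psi\ge d$. Then
\begin{equation}\label{e:grad}
\nabla_K\Psi=\theta\,\Psi[\dot H_K]+\theta\eta\,\Psi',\qquad\deg\Psi'\ge d+2|W|-4.
\end{equation}
If $Z$ is one of $W$, $FW$, $WF$, $FWF'$, with $F,F'$ letters, and has $n$ letters in total, then $\deg\theta\Psi[Z]\ge d+2n+2$. Also $\deg\theta\Psi[HW]\ge d+2|W|+4$. Finally,
\begin{equation}\label{e:degD}
\deg\cD_K\Psi\ge d+2|W|.
\end{equation}
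\end{lem}
\begin{proof}
The two terms in \eqref{e:grad} come from differentiating propagators and letters, respectively. In the second, a letter $F$ is replaced by $[PWQ,F]$, where $P,Q,F$ are functions of the same matrix. At most two letters are lost.

In $\Psi[Z]$ no letter is lost, because a trace with a single letter then contains a product of propagators. At worst a factor $\delta_k$ is lost, and $\deg\theta=3$. Inserting $HW$ produces a factor $\eta$, since $\phi'H\phi_1\in\eta\cP$.

For \eqref{e:degD}, write the factors of $h$ as constants plus letters. When $F$ is constant, $\tc(W';F)$ is a multiple of $\tau(W')$, in which the first and last propagators multiply, so again no letter is lost. Hence every term of \eqref{e:div} has degree at least $2|W|$.
\end{proof}

\subsection{Removing a letter}
Let $D$ be a bounded even or odd function with $\nu(D)=0$. Define
\[
c_D=-\nu(xD),\qquad d_D=-\frac{\nu(x^2D)}{\sigma^2},\qquad k_D(x,y)=-D(y)-\frac{x\,(yD(y)+c_D)}{\sigma^2}.
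\]
This kernel has the parity of $D$, and $h_D=(y-x)k_D$ satisfies
\[
\int h_D\,\nu(dx)=c_D,\qquad\int h_D\,\nu(dy)=c_D+d_Dx.
\]
Together with \eqref{e:L}, this gives
\begin{equation}\label{e:kD}
h_D=c_D+d_Dx+h_D^\circ,\qquad\cL_D(y)=\frac mw\big((y^2+w^2)D(y)+2c_Dy+d_Dy^2\big),
\end{equation}
where $h_D^\circ$ is a finite sum of products $F(x)F'(y)$ of letters. We need the constants
\begin{equation}\label{e:Gamma}
p=\nu\Big(\frac{x^2}{x^2+w^2}\Big),\qquad p'=\nu'\Big(\frac{x^2}{x^2+w'^2}\Big),\qquad\Gamma=\frac{w'}p+\frac w{p'}-\frac2m.
\end{equation}
By Lemma \ref{l:sub}, they all lie in $[c,C]$.

\begin{prop}\label{p:remove}
For every letter $F$ there are two kernels, a constant $d$, and finitely many pairs of letters $(F_l,F_l')$ with the following property. Let $W$ be any word of the same parity as $F$, and let $K$ be the sum of the two fields built from $W$ and these kernels, one rotating $A$ and one rotating $B$. Then
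\begin{align}
\dot H_K&=\sum_lF_lWF_l'+d\,HW,\label{e:rem1}\\
\Div K&=\tc(W;F)-\sum_l\sum_{(W',W'')}\tc(W';F_l)\,\tc(W'';F_l')+\cO_W.\label{e:rem2}
\end{align}
\end{prop}
\begin{proof}
By symmetry we may suppose that $F$ is a function of $A$. We use the kernel $k_D$ to rotate $A$, and the kernel $k_{D'}$, defined with $\nu'$, to rotate $B$.

Suppose first that $F$ is odd. For unknown numbers $a,c_0$, take
\[
D=\frac{(w/m)(F+ax)-2c_0x}{x^2+w^2},\qquad D'=\frac{(w'/m)ax+2c_0x}{x^2+w'^2}.
\]
These are odd, so $d_D=d_{D'}=0$, and we set $d=0$. The conditions $c_D=c_0$ and $c_{D'}=-c_0$ read
\[
\frac wm\,a+\Big(\frac1p-2\Big)c_0=-\frac w{mp}\,\nu\Big(\frac{xF}{x^2+w^2}\Big),\qquad\frac{w'}m\,a-\Big(\frac1{p'}-2\Big)c_0=0.
\]
The determinant of this system is $-\Gamma/m$, so it has a bounded solution. Then \eqref{e:kD} gives $\cL_D=F+ax$ and $\cL_{D'}=ax$.

Suppose next that $F$ is even. For unknown $a,d$, take
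\[
D=\frac{(w/m)(F+a(x^2-\sigma^2))-dx^2}{x^2+w^2},\qquad D'=\frac{-(w'/m)a(x^2-\sigma^2)-dx^2}{x^2+w'^2}.
\]
Note that $w\,\nu\big((x^2-\sigma^2)/(x^2+w^2)\big)=p/m-w'$, and similarly for $\nu'$. The conditions $\nu(D)=\nu'(D')=0$ therefore read
\[
md=\frac wp\,\nu\Big(\frac F{x^2+w^2}\Big)+a\Big(\frac1m-\frac{w'}p\Big)=-a\Big(\frac1m-\frac w{p'}\Big).
\]
They have a bounded solution because $\Gamma\ge c$. Integrating $(x^2+w^2)D$ against $\nu$ shows that $d_D=d$, and likewise $d_{D'}=d$. Also $c_D=c_{D'}=0$. Thus $\cL_D=F+a(x^2-\sigma^2)$ and $\cL_{D'}=-a(x^2-\sigma^2)$.

In both cases $c_D+c_{D'}=0$ and $d_D=d_{D'}=d$, so \eqref{e:kD} gives \eqref{e:rem1}. Now add the two formulas \eqref{e:div}. The terms proportional to $c_D$ and $c_{D'}$ cancel. The terms $d_Dx$ and $d_{D'}x$ contribute
\[
-d\sum\big(\tc(W';A)+\tc(W';B)\big)\tau(W'')=\cO_W
\]
by Lemma \ref{l:exchange}. The same lemma gives $\tc(W;\cL_D)+\tc(W;\cL_{D'})=\tc(W;F)+\cO_W$. What remains is \eqref{e:rem2}.
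\end{proof}

\section{Local law}\label{s:local}

We write $\mathsf X\prec\mathsf Y$, or $\mathsf X=O_\prec(\mathsf Y)$, if for all $\epsilon,q>0$ we have $\P(|\mathsf X|>N^\epsilon\mathsf Y)\le N^{-q}$ for large $N$, uniformly over admissible pairs. Such a bound may be used inside an expectation when the integrand is deterministically bounded by a power of $N$.

Let $\omega(z)$ be the subordination function for which $m_\boxplus(z)=\int(x-\omega(z))^{-1}\mu_X^\sym(dx)$.

\begin{thm}[{\cite[Theorem 4.4]{BES}}]\label{t:bes}
Let $\mu_1,\mu_2$ be compactly supported probability measures on $[0,\infty)$. Suppose that neither symmetrization is a point mass, and that one of them is supported on more than two points. Let $I$ be a compact interval in the bulk of $\mu_1^\sym\boxplus\mu_2^\sym$, that is, where it has no atoms and its density is positive and finite. Suppose that $X,Y$ are uniformly bounded, and that $\mu_X,\mu_Y$ are sufficiently close to $\mu_1,\mu_2$ in L\'evy distance. Take $R=T=\mathrm{Id}$. Then the entries $(j,j)$, $(j,j+N)$, $(j+N,j)$, $(j+N,j+N)$ of
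\[
(H-z)^{-1}-(A-\omega(z))^{-1}
\]
are $O_\prec((N\Im z)^{-1/2})$. For any fixed $\epsilon>0$, this is uniform in $1\le j\le N$, $\Re z\in I$, and $N^{-1+\epsilon}\le\Im z\le1$.
\end{thm}

By Lemma \ref{l:sub}, every weak limit of admissible pairs satisfies these hypotheses with $I=[-c,c]$. By compactness, the estimate is uniform over admissible pairs. The choice of $R,T$ does not affect the law of our traces. The same lemma gives $\omega(z)=iw+O(|z|)$. Hence, for bounded $F$ and $|z|\le c$ with $\Im z\ge N^{-1+\epsilon}$,
\[
\frac1N\Tr\big(\Pi_\alpha(H-z)^{-1}F(A)\big)=t(F)+im\,\nu(F)+O_\prec\big((N\Im z)^{-1/2}+|z|\big),
\]
and the same holds for functions of $B$. Cauchy's formula on the circle $|z-i\eta|=\eta/2$ yields
\begin{equation}\label{e:local}
|\delta_k|+|\tc(\phi;F)|\prec(N\eta)^{-1/2}+\eta
\end{equation}
for $N^{-1+\epsilon}\le\eta\le c$, fixed $k$, a fixed regular propagator $\phi$, and a letter $F$.

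Define
\[
\chi=(1+H^2/\eta^2)^{-1}=-i(\Pi_1G\Pi_1+\Pi_2G\Pi_2)\in\cP.
\]
It commutes with $\Pi_1$ and $\Pi_2$. By \eqref{e:local}, $\tau(\chi)\prec1$ on every scale $\eta\ge N^{-1+\epsilon}$; this is trivial for $\eta\ge c$. Summing over the scales $2^j\eta$ gives
\begin{equation}\label{e:trace}
\tau(\chi^{1/2})\prec1.
\end{equation}
A regular propagator $\phi$ satisfies $\|\chi^{-1/4}\phi\chi^{-1/4}\|=\|\phi\chi^{-1/2}\|\le C$. Therefore every polynomial in which $G_0$ and $\zeta$ do not appear is $O_\prec(1)$.

We need one improvement of \eqref{e:local}.

\begin{lem}\label{l:one}
Let $\eta=N^{-2/3}$. For a fixed regular propagator $\phi$ and a letter $F$, we have $\tc(\phi;F)\prec N^{-1/3}$.
\end{lem}
\begin{proof}
Put $\fc=\tc(\phi;F)$, and let $K$ be the field of Proposition \ref{p:remove} with $W=\phi$. By \eqref{e:rem2} and \eqref{e:local}, $\Div K=\fc+O_\prec(N^{-1/3})$. By \eqref{e:grad}, $\nabla_K\fc$ and $\nabla_K\bar\fc$ are $O_\prec(\theta)$, and $\theta=N^{-2/3}$. Applying \eqref{e:ibp0} to $\Psi=\fc^{q-1}\bar\fc^q$ gives, for fixed $q\ge1$ and $\epsilon>0$,
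\[
\E|\fc|^{2q}\le N^\epsilon\,\E\big[N^{-1/3}|\fc|^{2q-1}+N^{-2/3}|\fc|^{2q-2}\big]+N^{-q}.
\]
The claim follows from Young's and Markov's inequalities.
\end{proof}

\section{Eigenvector estimates}\label{s:eigen}

\subsection{A mesoscopic bound}
Let $\chi_1$ denote the matrix $\chi$ on the scale $\eta_1=N^{-2/3}$. The next lemma says that a letter is small on the span of the eigenvectors of $H$ with small eigenvalues.

\begin{lem}\label{l:eth}
Every letter $F$ satisfies $\|\chi_1^{1/2}F\chi_1^{1/2}\|\prec N^{-1/6}$.
\end{lem}
\begin{proof}
We work on the scale $\eta=\eta_1$. Put $W=\chi F\chi$, which is a linear combination of words with the parity of $F$, and
\[
\fc=\tau(WF)=(N\eta)^{-1}\hs{\chi^{1/2}F\chi^{1/2}}^2.
\]
Let $K$ be the field of Proposition \ref{p:remove}. Each product in the double sum in \eqref{e:rem2} has one factor that is $O_\prec(N^{-1/3})$ by Lemma \ref{l:one}. The other factor has the form $\tau(\phi F\chi F')$ or $\tau(\chi F\phi F')$, with $\phi$ regular. By the Cauchy--Schwarz inequality it is at most $C(\fc\,\tau(\chi))^{1/2}$ in absolute value. Thus
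\[
\Div K=\fc+O_\prec\big(N^{-1/3}\fc^{1/2}+N^{-2/3}\big).
\]

The first term in \eqref{e:grad} for $\Psi=\fc$ is a sum of terms $\theta\,\tau(\dot H_K\phi''F\chi F\phi')$. Both $\hs{\dot H_K}$ and $\hs{\phi''F\chi F\phi'}$ are at most $C(N\eta\,\fc)^{1/2}$. Hence $\nabla_K\fc\prec\theta\fc+\theta\eta$. Applying \eqref{e:ibp0} to $\Psi=\fc^{q-1}$ with $q\ge2$ gives
\[
\E\fc^q\le N^\epsilon\,\E\big[N^{-1/3}\fc^{q-1/2}+N^{-2/3}\fc^{q-1}+N^{-4/3}\fc^{q-2}\big]+N^{-q}.
\]
It follows that $\fc\prec N^{-2/3}$, and so $\hs{\chi^{1/2}F\chi^{1/2}}^2\prec N^{-1/3}$.
\end{proof}

\subsection{Bounds near the origin}
For the rest of the proof we set
\begin{equation}\label{e:scales}
\gamma=\tfrac1{100},\qquad s_0=N^{-2-\gamma},\qquad s_1=N^{-2+\gamma},\qquad\eta=jN^{-1+\gamma},\qquad\Lambda=1+\frac\eta\lambda,
\end{equation}
where $j$ is a fixed positive integer.

\begin{lem}\label{l:bounds}
A chain with $n$ letters and $q$ singular propagators is $O_\prec(N^{-n/14}\Lambda^q)$. Let $Z$ be a word, possibly with letters attached at its ends, which is odd and has $n$ letters and $q$ singular propagators in total. Then $\one_{\lambda\le\eta}\,b(Z)\prec N^{-n/7}\Lambda^{q-1}$.
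\end{lem}
\begin{proof}
Put $\psi=\chi^{1/4}$ and $\psi_1=\chi_1^{1/2}+N^{-1/7}$. Since $(\eta/\eta_1)^{1/2}\le N^{-1/7}$, we have $\psi\le C\psi_1$. Lemma \ref{l:eth} therefore gives
\[
\|\psi F\psi\|\le C\|\psi_1F\psi_1\|\prec N^{-1/7}
\]
for every letter $F$. By \eqref{e:trace}, the trace norm of $\psi F\psi$ is $O_\prec(N\eta)$. The norm $\|\psi^{-1}\phi\psi^{-1}\|$ is at most $C$ for regular $\phi$, and at most $\Lambda$ for $\phi=G_0$.

For a chain with $n\ge2$ letters, insert $\psi\psi^{-1}$ between all factors. Use the trace norm for one letter and the operator norm for everything else. This gives the bound $N^{-(n-1)/7}\Lambda^q\le N^{-n/14}\Lambda^q$. The estimate for $b(Z)$ follows in the same way, using only operator norms, since $\|\psi^{-1}\mathbf e\|\le C$ and $\lambda/\eta\le2/\Lambda$ when $\lambda\le\eta$.

It remains to treat a chain $\tc(\phi;F)$ with $\phi=\Pi_\alpha f(H/\eta)\Pi_\beta$. By Lemma \ref{l:one}, applied to an off-diagonal block of the resolvent at $i\eta_1$,
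\[
\tc(\phi;F)=\tau\big(\Pi_\alpha\tilde f(H)\Pi_\beta F\big)+O_\prec(N^{-1/3}),\qquad\tilde f(x)=f(x/\eta)-\res(\phi)\frac{\eta x}{x^2+\eta_1^2}.
\]
For $\lambda\le|x|\le\eta_1$ we have $|\tilde f(x)|\le C\Lambda^q(1+x^2/\eta^2)^{-1/2}$. For $|x|\ge\eta_1$ we have $|\tilde f(x)|\le C(\eta\eta_1^2/|x|^3+\eta^2/x^2)$. Thus $|\tilde f(H)|\le C\Lambda^q\psi^2\psi_1^2$. The trace is at most $C\Lambda^q\tau(\psi^2)\|\psi_1F\psi_1\|\prec N^{-1/7}\Lambda^q$.
\end{proof}

If $\lambda^2\ge s_0$, then $\Lambda\le CN^{3\gamma/2}$. A chain has $q\le n$, and the matrix $Z$ above has $q\le n+1$. Suppose that $0\le\zeta\le N^{-\gamma}$. Then Lemma \ref{l:bounds} and \eqref{e:local} imply
\begin{equation}\label{e:size}
\one_{\lambda^2\ge s_0}\,\Psi\prec N^{-\gamma d/2}\quad\text{if }\deg\Psi\ge d,\qquad\qquad\one_{s_0\le\lambda^2\le s_1}\,b(Z)\prec N^{-\gamma n}.
\end{equation}
On these events, all such quantities are also deterministically bounded by a power of $N$.

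\section{Analysis of the identities}\label{s:analysis}

\subsection{Fields with a prescribed action on $\lambda$}
Let $k_*=k_D$ for $D=-x/\sigma^2$. Then $c_D=1$ and $d_D=0$, so \eqref{e:kD} reads $h_*=1+h^\circ$, with $h^\circ$ a sum of products of letters. Fix an integer $L\ge1$, and put $\tilde\chi=1-(1-\chi)^L\in\cP$. For an odd word $Z$, define
\[
Z_0=Z,\qquad Z_{l+1}=-\tilde\chi\,(h^\circ\circ Z_l)\,\tilde\chi,\qquad\cK(Z)=k_*\circ(Z_0+\dots+Z_L).
\]
Each $Z_l$ is a linear combination of odd words with $|Z|+2l$ letters. We extend $\cK$ linearly, and set $\xi=\cK(G_0)$. The field $\xi$ plays the role of the translation of the eigenvalues of $M^*M$.

\begin{lem}\label{l:lift}
Let $Z$ be an odd word, and let $\deg\Psi\ge d$.
\begin{enumerate}
\item[(a)] We have $\deg\cD_{\cK(Z)}\Psi\ge d+2|Z|$.
\item[(b)] If $Z$ is a single propagator, then $\cD_{\cK(Z)}\Psi=\big(\cQ(1,Z)-m^2\res(Z)\big)\Psi+\Psi'$, with $\deg\Psi'\ge d+2$.
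\item[(c)] On $\{s_0\le\lambda^2\le s_1\}$ we have $b(\dot H_{\cK(Z)})=b(Z)+O_\prec(N^{-\gamma L})$. For $Z=G_0$, this holds on $\{0<\lambda^2\le s_1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) follow from Lemmas \ref{l:div} and \ref{l:deg}.

For (c), note that $\tilde\chi\mathbf e=(1-\epsilon)\mathbf e$, where $0\le\epsilon\le(\lambda/\eta)^{2L}\le N^{-\gamma L}$. Since $\dot H_{\cK(Z)}=\sum_l(Z_l+h^\circ\circ Z_l)$, we find
\[
b(\dot H_{\cK(Z)})=b(Z)+b(h^\circ\circ Z_L)+\big(1-(1-\epsilon)^2\big)\sum_{l<L}b(h^\circ\circ Z_l).
\]
Now apply \eqref{e:size}. When $Z=G_0$, every term has at most one singular propagator, so Lemma \ref{l:bounds} applies without a lower bound on $\lambda$.
\end{proof}

\subsection{A differential equation}

\begin{prop}\label{p:ode}
Fix $\fa>0$. There is a real polynomial $P$ in two variables with $P(0,0)=m^2$ such that
\begin{equation}\label{e:ode}
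\Big|\E\,g(\lambda^2)-N^2\int g(s)\,P(N^{-2},s)\,\P(\lambda^2>s)\,ds\Big|\le CN^{-\fa}
\end{equation}
for every continuous $g$ supported in $[s_0,s_1]$ with $|g|\le1$. It depends only on $\mu_X,\mu_Y,\fa$, and its degree and coefficients are bounded by $C$.
\end{prop}
\begin{proof}
Choose $L$ with $\gamma L\ge\fa+1$. For a polynomial $\Psi$, let $\E_s\Psi=\E[\one_{\lambda^2>s}\Psi]$, evaluated at $\zeta=s/\eta^2$. Note that $\zeta\le N^{-\gamma}$ for $s\le s_1$. Write $\Psi\simeq\Psi'$ if
\[
N^2\int_{s_0}^{s_1}|\E_s\Psi-\E_s\Psi'|\,ds\le CN^{-\fa}.
\]
This relation is preserved under multiplication by $\eta$, $\theta$, or $\zeta$. If $\Psi$ does not contain $\zeta$, then \eqref{e:ibp} with $f'=g$ and $f(0)=0$ becomes
\begin{equation}\label{e:ibp2}
\E\big[g(\lambda^2)\,b(\dot H_K)\,\Psi\big]=-N^2\int g(s)\,\E_s\cD_K\Psi\,ds.
\end{equation}
In particular, $\cD_K\Psi\simeq0$ whenever $b(\dot H_K)\prec N^{-\gamma L}$ on $\{s_0\le\lambda^2\le s_1\}$.

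We claim that \emph{a monomial containing a chain or some $\delta_k$ is equivalent to a polynomial of strictly larger degree}. We may assume that the monomial has no factors $\eta,\theta,\zeta$.

Consider first a monomial $\tc(W;F)\Psi$, where $\Psi$ has degree $d$. Take the field $K$ of Proposition \ref{p:remove}, and put
\[
K'=K-\cK(\tilde\chi\dot H_K\tilde\chi).
\]
By \eqref{e:rem1}, $\tilde\chi\dot H_K\tilde\chi$ is a combination of words with $|W|+2$ letters and of $\eta$ times words with $|W|$ letters. Lemma \ref{l:lift}(c), the bound on $\epsilon$ in its proof, and \eqref{e:size} give $b(\dot H_{K'})\prec N^{-\gamma L}$. Hence $\cD_{K'}\Psi\simeq0$. On the other hand, \eqref{e:rem1}, \eqref{e:rem2}, Lemma \ref{l:deg}, and Lemma \ref{l:lift}(a) show that
\[
\cD_{K'}\Psi=\tc(W;F)\Psi+\Psi',\qquad\deg\Psi'\ge d+2|W|+4.
\]
Our monomial has degree $d+2|W|+2$, so the claim holds in this case.

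Consider next a monomial $\delta_k\Psi$, and take $Z=\Pi_2G^k\Pi_1$. Then
\begin{align*}
\cQ(1,Z)-m^2\res(Z)&=-\sum_{l=1}^k(\delta_l+im\one_{l=1})(\delta_{k+1-l}+im\one_{l=k})-m^2\one_{k=1}\\
&=-2im\,\delta_k-\sum_{l=1}^k\delta_l\delta_{k+1-l}.
\end{align*}
By Lemma \ref{l:lift}(b), $\cD_{\cK(Z)}\Psi=-2im\,\delta_k\Psi+\Psi'$ with $\deg\Psi'\ge d+2$.

If $f$ is the odd part of $(x-i)^{-k}$, then $b(Z)=(\lambda/\eta)f(\lambda/\eta)$. This is an analytic function of $\lambda^2/\eta^2$ near $0$, and it vanishes at $0$. Let $\beta$ be its Taylor polynomial of order $L$. Compare \eqref{e:ibp2} for $\cK(Z)$ and $g$ with \eqref{e:ibp2} for $\xi$ and $g(s)\beta(s/\eta^2)$. By Lemma \ref{l:lift}(c) and $b(G_0)=1$, we obtain
\[
\cD_{\cK(Z)}\Psi\simeq\beta(\zeta)\,\cD_\xi\Psi.
\]
The right side has degree at least $d+2$, because $\beta(0)=0$. Our monomial has degree $d+1$, so the claim is proved.

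Now apply \eqref{e:ibp2} with $K=\xi$ and $\Psi=1$. It gives
\[
\E\,g(\lambda^2)=-N^2\int g(s)\,\E_s\Div\xi\,ds+O(N^{-\fa}).
\]
Since $\tau(G_0)=0$, Lemma \ref{l:lift}(b) shows that $-\Div\xi$ equals $m^2$ plus a polynomial of positive degree. We apply the claim repeatedly. After a bounded number of steps, every monomial that still contains a chain or some $\delta_k$ has degree at least $2L+2$. Such a monomial is equivalent to $0$ by \eqref{e:size}. Therefore \eqref{e:ode} holds with $P(N^{-2},s)$ replaced by a finite sum
\begin{equation}\label{e:laurent}
\sum_{a,l,n\ge0}c_{aln}\,\eta^a\theta^l\zeta^n=\sum_{a,l,n\ge0}c_{aln}\,\eta^{a-2l-2n}N^{-2l}s^n,\qquad c_{000}=m^2.
\end{equation}

The coefficients do not depend on $N$ or $\eta$, and the estimate holds for every fixed $j$ in \eqref{e:scales}. Let $J$ bound the exponents $|a-2l-2n|$. By Vandermonde's determinant, there are numbers $\alpha_1,\dots,\alpha_{2J+1}$ with $\sum_j\alpha_jj^q=\one_{q=0}$ for all integers $|q|\le J$. Take this linear combination of the estimates for $j=1,\dots,2J+1$. Only the terms of \eqref{e:laurent} with $a=2l+2n$ remain, and they define $P$. Finally, we may replace $P$ by its real part.
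\end{proof}

\subsection{Very small singular values}
The event $\{\lambda^2\le s_0\}$ has probability of order $N^{-\gamma}$, which is far too large to discard. We control it by showing that the law of $\lambda^2$ is smooth up to the origin.

\begin{lem}\label{l:smooth}
Fix $k\ge1$. Let $g$ be continuous on $[0,\infty)$ and supported in $[0,3s_0]$. Suppose that $|g|\le1$ and $\int g(s)s^l\,ds=0$ for $0\le l<k$. Then $|\E\,g(\lambda^2)|\le CN^{-\gamma k/2}$.
\end{lem}
\begin{proof}
Take $L=k$ in the definition of $\xi$. Define
\[
f_0=g,\quad f_{l+1}(s)=\int_0^sf_l(s')\,ds',\qquad\Xi_0=1,\quad\Xi_{l+1}=-\cD_\xi\Xi_l.
\]
For $l\le k$, the function $f_l$ is supported in $[0,3s_0]$ and satisfies $|f_l(s)|\le s^l$.

Each word in $\xi$ has at most one singular propagator. By (P3), $\cD_\xi$ increases the number of singular propagators in a monomial by at most two. Thus each monomial of $\Xi_l$ has at most $2l$ of them, and it has at least as many letters as singular propagators. Lemma \ref{l:bounds} gives $\Xi_l\prec(1+N^{-1/14}\eta/\lambda)^{2l}$. Consequently
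\begin{equation}\label{e:small}
N^{2l}f_l(\lambda^2)\,\Xi_l\prec\big(N^2s_0+N^{2-1/7}\eta^2\big)^l\prec N^{-\gamma l}.
\end{equation}
The same count gives the deterministic bound $|\Xi_l|\le N^C(1+\lambda^{-2l})$, so the left side of \eqref{e:small} is always bounded by a power of $N$. The same is true of $b(\dot H_\xi)$.

For fixed $N$, the field $f_{l+1}(\lambda^2)\,\Xi_l\,\xi$ is $O(\lambda)$, and its derivatives are bounded on $\{\lambda>0\}$. It therefore extends by zero to a Lipschitz field, and \eqref{e:ibp} holds with $f=f_{l+1}$. Using Lemma \ref{l:lift}(c) and \eqref{e:small}, we obtain for $l<k$
\[
N^{2l}\,\E\big[f_l(\lambda^2)\Xi_l\big]=N^{2l+2}\,\E\big[f_{l+1}(\lambda^2)\Xi_{l+1}\big]+O(N^{-\gamma k/2}).
\]
Sum over $l<k$ and apply \eqref{e:small} with $l=k$.
\end{proof}

\subsection{Conclusion}\label{s:conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
Bounded values of $N$ are handled by enlarging the constants. Fix $n$, take $P$ from Proposition \ref{p:ode} with $\fa=2n+4$, and define
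\[
\mathcal S(s)=\P(\lambda^2>s),\qquad\cE(s)=\exp\Big(-N^2\int_0^sP(N^{-2},s')\,ds'\Big).
\]
On $[0,s_1]$ we have $m^2/2\le P(N^{-2},s)\le2m^2$. Hence $\cE$ is decreasing there, and $\cE(s_1)\le e^{-cN^\gamma}$.

By \eqref{e:ode}, on $(s_0,s_1)$ we have $-d\mathcal S=N^2P\mathcal S\,ds+d\epsilon$, where $\epsilon$ is a signed measure of total variation $O(N^{-\fa})$. Equivalently, $d(\mathcal S/\cE)=-\cE^{-1}d\epsilon$. Integrating gives
\begin{equation}\label{e:solved}
\mathcal S(s)=\alpha\,\cE(s)+O(N^{-\fa})\quad\text{for }s_0\le s<s_1,\qquad\alpha=\frac{\mathcal S(s_0)}{\cE(s_0)}\le2.
\end{equation}
Let $\Delta$ be the difference between the law of $\lambda^2$ and the measure $-\alpha\,\cE'(s)\,ds$. By \eqref{e:ode} and \eqref{e:solved}, $|\Delta|((s_0,s_1))\le CN^{\gamma-\fa}$.

We extend this bound to the origin. Fix $k\ge2\fa/\gamma$, and let $g_0$ be continuous and supported in $[0,2s_0]$, with $|g_0|\le1$. By scaling, there is a continuous $g_1$ supported in $[2s_0,3s_0]$, with $|g_1|\le C$, whose moments of orders $0,\dots,k-1$ equal those of $g_0$. Lemma \ref{l:smooth} gives $\E(g_0-g_1)(\lambda^2)=O(N^{-\fa})$. Taylor expansion of $\cE'$ gives
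\[
\int(g_0-g_1)\cE'\,ds=O\big((N^2s_0)^{k+1}\big)=O(N^{-\fa}).
\]
Since $\int g_1\,d\Delta=O(N^{\gamma-\fa})$, the same bound holds for $\int g_0\,d\Delta$. Thus $|\Delta|([0,s_1))\le CN^{\gamma-\fa}$.

By \eqref{e:solved}, $\P(\lambda^2\ge s_1)=O(N^{-\fa})$. Comparing total masses shows that $\alpha=1+O(N^{\gamma-\fa})$. So the law of $\lambda^2$ is within $CN^{-2n-3}$, in total variation, of the measure $-\one_{s\le s_1}\cE'(s)\,ds$.

Finally, substitute $s=r^2/(mN)^2$. Since $P(0,0)=m^2$,
\[
\cE(s)=\exp\Big(-r^2-\sum_{l\ge1}N^{-2l}q_l(r^2)\Big),
\]
where the sum is finite and $q_l$ is a polynomial of degree at most $l+1$ with bounded coefficients. In the range $s\le s_1$ we have $r^2\le CN^\gamma$, so the sum is $o(1)$. Expanding the exponential gives \eqref{e:expansion}. Differentiating in $r$ shows that the corresponding density is $2re^{-r^2}+O(N^{-2}(1+r)^5e^{-r^2})$, which gives \eqref{e:tv}.
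\end{proof}

\begin{proof}[Proof of Corollary \ref{c:limit}]
By Lemma \ref{l:sub}(b), the pair $(X,Y)$ is admissible for large $N$, with a fixed $\kappa$, and $|\rho-\rho_\infty|\le C\Delta_N$. Apply Theorem \ref{t:main}, and use $\sup_r|e^{-a^2r^2}-e^{-r^2}|\le C|a-1|$ for $a$ near $1$.
\end{proof}

\appendix

\section{Preliminary estimates}\label{a:prelim}

For a probability measure $\mu$ on $[0,\infty)$, put $\varphi_\mu(w)=\int w(x^2+w^2)^{-1}\mu(dx)$. The Stieltjes transform of $\mu^\sym$ at $iw$ is $i\varphi_\mu(w)$.

We use the following form of subordination \cite{BB}. Let $m_X,m_Y$ be the Stieltjes transforms of $\mu_X^\sym,\mu_Y^\sym$. For $\Im z>0$, the system
\begin{equation}\label{e:system}
-\frac1{m_X(\omega)}=-\frac1{m_Y(\omega')}=\omega+\omega'-z
\end{equation}
has exactly one solution with $\Im\omega,\Im\omega'>0$. This solution is analytic in $z$, and the common value is $-1/m_\boxplus(z)$. In the next lemma, $\mu_X$ and $\mu_Y$ need not be empirical measures.

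\begin{lem}\label{l:sub}
Let $(\mu_X,\mu_Y)$ be admissible.
\begin{enumerate}
\item[(a)] Equation \eqref{e:sub} has a unique positive solution, and its common value is $\pi\rho$. The numbers $w,w',p,p',\Gamma$ lie in $[c,C]$. The functions $\omega,\omega',m_\boxplus$ extend analytically to $|z|\le c$, where $\omega=iw+O(|z|)$, $\omega'=iw'+O(|z|)$, and $\Im m_\boxplus\ge c$.
\item[(b)] Every pair $(\tilde\mu_X,\tilde\mu_Y)$ of measures on $[0,\kappa^{-1}]$ that is sufficiently close to $(\mu_X,\mu_Y)$ in the weak topology is admissible with constant $\kappa/2$. Its density at zero $\tilde\rho$ satisfies
\[
|\tilde\rho-\rho|\le C\big(|\varphi_{\tilde\mu_X}(w)-\varphi_{\mu_X}(w)|+|\varphi_{\tilde\mu_Y}(w')-\varphi_{\mu_Y}(w')|\big).
\]
\item[(c)] Weak limits of admissible pairs are admissible.
\end{enumerate}
\end{lem}
\begin{proof}
By symmetry and uniqueness, $\omega(i\eta)=iw_\eta$ and $\omega'(i\eta)=iw_\eta'$, with $w_\eta,w_\eta'>0$. Assumption (3) gives $w_\eta+w_\eta'\to1/m$ as $\eta\downarrow0$. Since $\varphi_{\mu_Y}(w')\le1/w'$, assumption (2) gives, for small $\eta$,
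\[
w_\eta-\eta=\frac{1-w'_\eta\varphi_{\mu_Y}(w'_\eta)}{\varphi_{\mu_Y}(w'_\eta)}\ge w'_\eta\int\frac{y^2\,\mu_Y(dy)}{y^2+w_\eta'^2}\ge cw_\eta'.
\]
Likewise $w'_\eta\ge cw_\eta$. Hence any limit point $(w,w')$ lies in $[c,C]^2$ and solves \eqref{e:sub} with common value $m$.

Assumption (2) also gives $c\le p,p'\le1$. A direct computation shows that
\[
mw'-p=\frac{w^3}m\Var_{\mu_X}\Big(\frac1{x^2+w^2}\Big),\qquad mw-p'=\frac{w'^3}m\Var_{\mu_Y}\Big(\frac1{y^2+w'^2}\Big).
\]
Both are nonnegative, and their sum is at least $c$ by (1) and (2). Therefore
\[
\Gamma=\frac{mw'-p}{mp}+\frac{mw-p'}{mp'}\ge c.
\]
We have $\varphi_{\mu_X}'(w)=(m/w)(2p-1)$, and similarly for $Y$. So the Jacobian determinant of the map $(w,w')\mapsto(1/\varphi_{\mu_X}(w)-w-w',\,1/\varphi_{\mu_Y}(w')-w-w')$ is
\[
\Big(\frac{1-2p}{mw}-1\Big)\Big(\frac{1-2p'}{mw'}-1\Big)-1=-\frac{2pp'\,\Gamma}{m\,ww'}.
\]
The implicit function theorem gives an analytic solution of \eqref{e:system} on $|z|\le c$, equal to $(iw,iw')$ at $z=0$. By uniqueness it agrees with $(\omega,\omega')$ for $\Im z>0$. This argument applies to any positive solution of \eqref{e:sub} for a pair satisfying (1) and (2). Such a solution is therefore unique, and it forces $\pi\rho=1/(w+w')$. This proves (a).

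Weak convergence of measures on $[0,\kappa^{-1}]$ implies locally uniform convergence of $\varphi_\mu$ and its derivatives on $(0,\infty)$. Part (b) follows from the inverse function theorem and the last observation. Part (c) follows by passing to the limit in \eqref{e:sub}.
\end{proof}

\begin{lem}\label{l:inv}
For an admissible pair, $M$ is almost surely invertible.
\end{lem}
\begin{proof}
By \eqref{e:sub}, $\mu_X(\{0\})\le mw$ and $\mu_Y(\{0\})\le mw'$. These bounds sum to $1$, so $\operatorname{rank}X+\operatorname{rank}Y\ge N$. After a permutation of the $y_j$, the diagonal matrix $X+Y$ is then invertible. Thus $\det M$ is a real analytic function on the connected group $U(N)^4$ that does not vanish identically.
\end{proof}

\section{Optimality of the rate}\label{a:optimal}

\begin{proof}[Proof of Proposition \ref{p:optimal}]
Let $X$ and $Y$ contain the singular values of two independent matrices whose entries are independent complex Gaussians of variance $1/(2N)$. Unconditionally, $M$ is then a Gaussian matrix with entries of variance $1/N$. Put $q(r)=\P(N\lambda>r\mid X,Y)$. Edelman's formula \cite{Ed} gives $\E\,q(r)=e^{-r^2}$.

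The measures $\mu_X^\sym,\mu_Y^\sym$ converge to semicircle laws whose free convolution has density $1/\pi$ at zero. By standard Gaussian concentration and norm bounds \cite{AGZ}, together with Lemma \ref{l:sub}(b), there is a fixed $\kappa$ for which $(X,Y)$ is admissible with probability at least $1-e^{-cN}$.

Let $\epsilon_N$ be the supremum of the left side of \eqref{e:optimal} over admissible pairs. When $(X,Y)$ is admissible, $|q(1)^2-q(\sqrt2)|\le3\epsilon_N$. Since $\E\,q(\sqrt2)=(\E\,q(1))^2$, we get
\begin{equation}\label{e:var}
\Var q(1)=\E\big[q(1)^2-q(\sqrt2)\big]\le3\epsilon_N+e^{-cN}.
\end{equation}

For the opposite bound, let $S=N^{-1}\Tr(X^2+Y^2)$. This is a gamma variable with mean $1$ and variance $1/(2N^2)$, and it is independent of $(X_0,Y_0)=(X,Y)/\sqrt S$. Let $\rho_0$ be the density at zero for $(X_0,Y_0)$, so that $\rho=\rho_0/\sqrt S$. With probability at least $1/2$, we have $\pi\rho_0\in[1/2,2]$, and $\sqrt s\,(X_0,Y_0)$ is admissible for all $|s-1|\le2/N$. Condition on such a pair $(X_0,Y_0)$. When $|S-1|\le2/N$, Theorem \ref{t:main} gives
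\[
q(1)=\exp(-\pi^2\rho_0^2/S)+O(N^{-2}).
\]
The events $N(S-1)\in[1,2]$ and $N(S-1)\in[-2,-1]$ each have probability at least $c$, and the values of $q(1)$ on them differ by at least $c/N$. Hence $\Var q(1)\ge cN^{-2}$. Together with \eqref{e:var}, this gives $\epsilon_N\ge cN^{-2}$.
\end{proof}

\end{document}
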